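\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{Z}_{>0}}
\newcommand{\G}{\mathcal{G}^{(\beta)}}
\newcommand{\GO}{\mathcal{G}^{\mathsf{O}}}
\newcommand{\iG}{\widehat{\mathcal{G}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\iS}{\widehat{\mathfrak{S}}}
\newcommand{\bd}{\partial^{(\beta)}}
\newcommand{\cB}{\mathcal{B}_{\mathsf{inv}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\linv}{\ell_{\mathsf{inv}}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\crb}{\mathsf{crb}}
\newcommand{\shiftable}{\mathsf{shiftable}}
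\newcommand{\up}{\mathsf{shift}}

\begin{document}
\title{A short proof of an orthogonal Grothendieck expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal Grothendieck polynomials represent the $K$-theory classes of
orthogonal group orbit closures in the flag variety. For a vexillary involution
$z$, Marberg and Wen expressed the polynomial $\GO_z$ as a sum of involution
Grothendieck polynomials with explicit coefficients, indexed by the shiftable
sets of $z$. Their proof is a long case analysis. We show that $\GO_z$ is
obtained from a single involution Grothendieck polynomial by a product of
two-term operators, and that multiplying out this product gives their formula.
The same operators give a short proof that the Grothendieck expansion of $\GO_z$
is shift invariant when $z(1)=1$, with no appeal to geometric positivity.
\end{abstract}

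\tableofcontents

\section{Introduction}

This note gives a new proof of the main theorem of \cite{MW}, which relates two
families of polynomials indexed by involutions. We introduce the two families
first, and then describe the proof and compare it with earlier work.

\subsection{Grothendieck polynomials}

Let $S_\infty=\bigcup_n S_n$ be the group of finitely supported permutations of
$\PP$, with simple transpositions $s_i=(i,i+1)$ and length function $\ell$.
Write $[n]=\{1,\dots,n\}$. Letting $s_i$ exchange the variables $x_i$ and
$x_{i+1}$, we define operators on $\ZZ[\beta][x_1,x_2,\dots]$ by
\[
\partial_i f=\frac{f-s_if}{x_i-x_{i+1}}
\qquad\text{and}\qquad
\bd_i f=\partial_i\bigl((1+\beta x_{i+1})f\bigr).
\]
The \emph{Grothendieck polynomials} $\G_w$ for $w\in S_\infty$ are determined
\cite{FK} by the values $\G_{n\cdots 21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
the rule
\begin{equation}\label{G-rec}
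\bd_i\G_w=\begin{cases}\G_{ws_i}&\text{if }w(i)>w(i+1)\\
-\beta\G_w&\text{if }w(i)<w(i+1).\end{cases}
\end{equation}
They form a $\ZZ[\beta]$-basis of the polynomial ring \cite[Cor.~3.3]{MPSp},
and at $\beta=0$ they become the Schubert polynomials $\fS_w$.

\subsection{Two analogues for involutions}

Let $I_n$ and $I_\infty$ be the sets of involutions in $S_n$ and $S_\infty$.
For $z\in I_\infty$, let $\cyc(z)$ be the number of $2$-cycles of $z$ and put
$\linv(z)=(\ell(z)+\cyc(z))/2$.

Given $z\in I_n$, consider the symmetric $n\times n$ complex matrices whose
northwest $i\times j$ corner has rank at most $|\{t\in[i]:z(t)\le j\}|$ for all
$i,j$. The \emph{orthogonal Grothendieck polynomial} $\GO_z$ of Marberg and
Pawlowski \cite{MPK} is the torus-equivariant $K$-class of this variety, written
in terms of the characters $1+\beta x_i$ and divided by $(-\beta)^{\linv(z)}$.
It also represents the class of an orthogonal group orbit closure in the flag
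variety; these classes were studied earlier by Wyser and Yong \cite{WY}. We need
only two properties of $\GO_z$, which are stated in Section~\ref{known-sect}.

The second family is combinatorial. The \emph{Demazure product} $\circ$ is the
associative product on $S_\infty$ with $u\circ v=uv$ when
$\ell(uv)=\ell(u)+\ell(v)$, and with $s_i\circ s_i=s_i$. The \emph{involution
Grothendieck polynomial} \cite{MPP} of $z\in I_\infty$ is
\[
\iG_z=\sum_{w\in\cB(z)}\beta^{\ell(w)-\linv(z)}\G_w
\qquad\text{where }\cB(z)=\{w\in S_\infty:w^{-1}\circ w=z\}.
\]
The minimum length of an element of $\cB(z)$ is $\linv(z)$.

\subsection{Summary of results}

A permutation is \emph{vexillary} if it avoids the pattern $2143$. For every
vexillary involution $z$, Marberg and Wen \cite[Thm.~4.5]{MW} proved an identity
\[
\GO_z=\sum_{S\in\shiftable(z)}\beta^{|S|}\,\varpi_{z,S}\,\iG_{z_S},
\]
which we state in full as Theorem~\ref{main-thm}. Their argument checks that the
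right side behaves correctly along every edge of a weak order graph on vexillary
involutions. This takes four cases, three lemmas and six claims, most of which
track how the family of shiftable sets changes along an edge. We know of no
other proof. Two different formulas for $\GO_z$ are available in the vexillary
case: a Pfaffian \cite{MPK}, and a recent sum over bumpless pipe dreams due to
Marberg, Morales and Yu \cite{MMY}. We use neither.

Our proof never compares the shiftable sets of two involutions. It is based on
the operator
\begin{equation}\label{M-def}
M_if:=\bd_i\bigl((2+\beta x_i)f\bigr).
\end{equation}
Theorem~\ref{op-thm} says that $\GO_z$ is, up to explicit linear factors, a
product of these operators applied to one polynomial $\iG_y$. Each operator
turns a term into one term or two, and the shiftable sets are the records of
these outcomes.

As an application, Section~\ref{shift-sect} reproves the shift invariance
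theorem \cite[Thm.~4.13]{MW}. The original proof combines Lenart's transition
formula \cite{Lenart} with positivity coming from a theorem of Brion
\cite{Brion}. Here the invariance follows from one braid relation for $M_i$.

No result of \cite{MW} is assumed. Lemmas~\ref{vex-lem}, \ref{iG-lem}
and~\ref{dom-lem} are the parts of Theorems~2.4, 3.3 and~3.6 in \cite{MW} that
we need, and we give short proofs of them. The plan of starting from a dominant
involution and applying divided differences is also taken from \cite{MW}. For
ordinary vexillary permutations that plan goes back to Wachs \cite{Wachs}.

\section{Preliminaries}

This section records the commutation rules for $M_i$ and the published formulas
that we use. It then proves one lemma on vexillary involutions and two on the
polynomials $\iG_z$.

\subsection{Divided difference operators}

The operators $\bd_i$ satisfy the braid relations, so we may define
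$\bd_u=\bd_{i_1}\cdots\bd_{i_N}$ using any reduced word
$u=s_{i_1}\cdots s_{i_N}$. Both $\bd_i$ and $M_i$ commute with multiplication by
$s_i$-invariant polynomials, and operators that involve disjoint sets of
variables commute. Since $\bd_i+\beta=(1+\beta x_i)\partial_i$, we have
\begin{equation}\label{sym-eq}
s_if=f\quad\text{if and only if}\quad\bd_if=-\beta f.
\end{equation}
The Leibniz rule $\partial_i(x_ig)=x_{i+1}\partial_ig+g$ gives
\begin{equation}\label{M-eq}
M_if=(2+\beta x_{i+1})\,\bd_if+\beta(1+\beta x_{i+1})f.
\end{equation}

\begin{lemma}\label{M-lem}
Let $f$ be a polynomial and let $0<i<a$.
\begin{enumerate}
\item[(a)] If $s_{i+1}f=f$ then $\bd_{i+1}M_if=M_{i+1}\bd_if$.
\item[(b)] If $f$ is symmetric in $x_{i+1},\dots,x_a$ then
\[
\bd_{a-1}\cdots\bd_{i+1}M_if=M_{a-1}\bd_{a-2}\cdots\bd_if,
\]
and this polynomial is symmetric in $x_i,\dots,x_{a-1}$.
\end{enumerate}
\end{lemma}

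\begin{proof}
For (a), apply $\bd_{i+1}$ to \eqref{M-eq}. The first term becomes
$M_{i+1}\bd_if$. The second becomes
$\beta\,\partial_{i+1}\bigl((1+\beta x_{i+1})(1+\beta x_{i+2})f\bigr)=0$.

The identity in (b) follows by using (a) with the indices $j=i,\dots,a-2$ in
turn, which is allowed because $s_{j+1}$ fixes $\bd_{j-1}\cdots\bd_if$. Its left
side is $Pg$, where $P=\bd_{a-1}\cdots\bd_i$ and $g=(2+\beta x_i)f$. For
$i\le j\le a-2$, the braid relations and \eqref{sym-eq} give
$\bd_jPg=P\bd_{j+1}g=-\beta Pg$. Hence $s_j$ fixes $Pg$.
\end{proof}

\subsection{Known formulas}\label{known-sect}

Let $z\in I_\infty$. We call $a$ a \emph{left endpoint} of $z$ if $a<z(a)$, and
then $z(a)$ is a \emph{right endpoint}. If $s_i$ preserves the set
$\{z(i),z(i+1)\}$ then $s_izs_i=z$. Otherwise $\ell(s_izs_i)=\ell(z)\pm2$, with
the plus sign exactly when $z(i)<z(i+1)$.

The \emph{Rothe diagram} of $w\in S_\infty$ is
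$D(w)=\{(i,j):j<w(i),\ i<w^{-1}(j)\}$, and it has $\ell(w)$ cells. The
permutation $w$ is \emph{dominant} if it avoids $132$, or equivalently if $D(w)$
is the diagram of a partition \cite{Manivel}. For an involution $z$, the set
$D(z)$ is symmetric, and it contains $(i,i)$ exactly when $i$ is a left
endpoint. So the left endpoints of a dominant involution $z$ are
$1,\dots,\cyc(z)$.

Write $x\oplus y=x+y+\beta xy$. The two properties of $\GO_z$ that we use are
\cite[Thm.~3.8 and Prop.~3.23]{MPK}:
\begin{align}
\GO_z&=\prod_{(i,j)\in D(z),\ i\ge j}(x_i\oplus x_j)
&&\text{if $z$ is dominant,}\label{GO-dom}\\
\bd_i\GO_z&=\GO_{s_izs_i}
&&\text{if $z$, $s_izs_i$ are vexillary and $\ell(s_izs_i)<\ell(z)$.}
\label{GO-rec}
\end{align}

For a finite set $P\subset\PP\times\PP$, let $\pi(P)$ be the Demazure product of
the elements $s_{i+j-1}$ for $(i,j)\in P$, reading the rows from top to bottom
and each row from right to left. The sets with $\pi(P)=w$ are the \emph{pipe
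dreams} of $w$. They index the monomials in $\G_w$ \cite{FK,KM}, and it is
standard that a dominant $w$ has only one, namely $D(w)$. Marberg and Pawlowski
\cite[Thm.~4.5]{MPP} proved that every $z\in I_\infty$ satisfies
\begin{equation}\label{iG-pd}
\iG_z=\sum_E\beta^{|E|-\linv(z)}\prod_{(i,i)\in E}x_i
\prod_{(i,j)\in E,\ i>j}(x_i\oplus x_j),
\end{equation}
where $E$ runs over the finite subsets of $\{(i,j):i\ge j>0\}$ with
$\pi(E)\in\cB(z)$.

\subsection{From vexillary to dominant involutions}

\begin{lemma}\label{vex-lem}
If $z\in I_n$ is vexillary but not dominant, then there is an index $j<n$ such
that $s_jzs_j$ is vexillary and $\ell(s_jzs_j)=\ell(z)+2$.
\end{lemma}

\begin{proof}
Let $m$ be the largest value that is the last entry of a $132$ pattern in $z$.
This entry is in position $z(m)\le n$. To its left, some value below $m$
precedes some value above $m$, so we can choose $j$ with
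\[
z(j)<m<z(j+1)\qquad\text{and}\qquad j+1<z(m).
\]
The positions $z(j)<m<z(j+1)$ carry the values $j$, $z(m)$, $j+1$, which form
another $132$ pattern. Hence $j+1\le m$. It follows that $y:=s_jzs_j$ has length
$\ell(z)+2$, and that
\[
y(j+1)\le m<y(j)=z(j+1).
\]

Suppose $y$ contains a $2143$ pattern. As $z$ does not, the pattern must use
both of the positions $j,j+1$ or both of the values $j,j+1$. Since $y$ and
$2143$ are involutions, we may assume that it uses both positions. They form a
descent, so they are its first two or its last two positions.

If they are the first two, then some $r>p>j+1$ have $y(p)>y(r)>y(j)>m$. The
permutations $y$ and $z$ agree at $p$ and $r$. So $z(j)z(p)z(r)$ is a $132$
pattern with last entry above $m$, which is impossible.

If they are the last two, then some $p<r<j$ have $y(r)<y(p)<y(j+1)\le m$.
Neither $y(p)$ nor $y(r)$ equals $j$, because $y(j)>j$. Applying $s_j$ to these
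values therefore gives $z(r)<z(p)\le m$, and $z(p)\ne m$ because $p<z(m)$. Then
the positions $p<r<j+1<z(m)$ carry a $2143$ pattern in $z$, which is also
impossible.
\end{proof}

\subsection{Involution Grothendieck polynomials}

\begin{lemma}\label{iG-lem}
Let $z\in I_\infty$. If $z(i)<z(i+1)$ then $\bd_i\iG_z=-\beta\iG_z$. If
$z(i)>z(i+1)$ and $z(i)\ne i+1$ then $\bd_i\iG_z=\iG_{s_izs_i}$.
\end{lemma}

\begin{proof}
Rule \eqref{G-rec} can be written as
$(\bd_i+\beta)\G_w=\sum_{v\,:\,v\circ s_i=w}\beta^{\ell(v)+1-\ell(w)}\G_v$.
Multiply by $\beta^{\ell(w)-\linv(z)}$ and sum over $w\in\cB(z)$. Since
$(v\circ s_i)^{-1}\circ(v\circ s_i)=s_i\circ(v^{-1}\circ v)\circ s_i$, the
result is
\[
(\bd_i+\beta)\iG_z=\sum_{y\in I_\infty\,:\,s_i\circ y\circ s_i=z}
\beta^{\linv(y)+1-\linv(z)}\iG_y.
\]
Now $s_i\circ y\circ s_i$ equals $y$ if $y(i)>y(i+1)$, equals $ys_i$ if $y$
fixes $i$ and $i+1$, and equals $s_iys_i$ otherwise. So the sum is empty in the
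first case of the lemma, and it is $\beta\iG_z+\iG_{s_izs_i}$ in the second.
\end{proof}

The next proof reflects a pipe dream across the diagonal. This correspondence
with symmetric pipe dreams also appears in work of Chou \cite{Chou}.

\begin{lemma}\label{dom-lem}
If $z\in I_\infty$ is dominant then
$\GO_z=\prod_{i=1}^{\cyc(z)}(2+\beta x_i)\cdot\iG_z$.
\end{lemma}

\begin{proof}
Cells $(i,j)$ and $(i',j')$ with $i<i'$ and $j<j'$ contribute commuting factors
to $\pi(P)$. We may therefore compute $\pi(P)$ by reading the cells in order of
increasing $i-j$. Let $E\subset\{(i,j):i\ge j>0\}$ be finite, and let $d$ and
$v$ be the contributions of its diagonal and off-diagonal cells. Then
$\pi(E)=d\circ v$ and $d=d^{-1}=d\circ d$, so
\[
\pi(E\cup E^\top)=v^{-1}\circ d\circ v=\pi(E)^{-1}\circ\pi(E).
\]
Thus $E$ occurs in \eqref{iG-pd} exactly when $E\cup E^\top$ is a pipe dream of
$z$, that is, when $E=\{(i,j)\in D(z):i\ge j\}$. This set has $\linv(z)$ cells.
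Now compare \eqref{iG-pd} with \eqref{GO-dom}, using
$x_i\oplus x_i=(2+\beta x_i)x_i$.
\end{proof}

\section{Expansions for vexillary involutions}

Section~\ref{state-sect} states the theorem of Marberg and Wen. We derive an
operator formula in Section~\ref{op-sect}, expand it in
Section~\ref{proof-sect}, and apply it to shift invariance in
Section~\ref{shift-sect}.

\subsection{Statement of the main theorem}\label{state-sect}

The definitions in this subsection come from \cite[\S4.1]{MW}. Fix a vexillary
$z\in I_\infty$. A right endpoint to the left of a left endpoint would create a
$2143$ pattern, so
\[
z=(a_1,b_1)\cdots(a_q,b_q)\qquad\text{with }a_1<\dots<a_q<\min\{b_1,\dots,b_q\}.
\]
A \emph{left segment} is a maximal run of consecutive integers in
$\{a_1,\dots,a_q\}$. It is \emph{mobile} if it does not contain $1$. Let
$k\ge0$ be the number of indices $i$ with $a_i=i$. The union of the mobile
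segments is then
\[
A:=\{a_{k+1},\dots,a_q\}.
\]

Let $S\subseteq A$. For each mobile segment $L$, the number $c_0=\min(L)-1$ is a
fixed point of $z$. Write $S\cap L=\{c_1<\dots<c_r\}$ and form the cycle
$(c_0,c_1,\dots,c_r)$. Let $\sigma_S$ be the product of these disjoint cycles,
and set
\[
z_S:=\sigma_S^{-1}\,z\,\sigma_S.
\]
Thus $z_S(c_{i-1})=z(c_i)$ for $i\in[r]$, and $z_S(c_r)=c_r$. In particular,
\[
z_A=(1,b_1)\cdots(k,b_k)(a_{k+1}-1,b_{k+1})\cdots(a_q-1,b_q).
\]

Suppose $a<c$ lie in the same left segment. Then $c$ is a \emph{crossing bound}
of $a$ if $z(a)<z(c)$ and $z(c)<z(e)$ for all $e$ with $a<e<c$. Let $\crb(a)$ be
the set of crossing bounds of $a$.

\begin{definition}
A set $S\subseteq A$ is \emph{shiftable} if $S\cap\crb(a)=\varnothing$ for all
$a\in A\setminus S$. We write $\shiftable(z)$ for the family of these sets. For
$S\subseteq A$, put $\varpi_{z,S}=\prod_{i=1}^q\varpi^{(a_i)}_{z,S}$, where
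\[
\varpi^{(a)}_{z,S}=\begin{cases}
2+\beta x_a&\text{if }a\notin S\\
1+\beta x_a&\text{if }a\in S\text{ and }S\cap\crb(a)=\varnothing\\
-1&\text{if }a\in S\text{ and }S\cap\crb(a)\ne\varnothing.
\end{cases}
\]
\end{definition}

\begin{theorem}[{Marberg--Wen \cite[Thm.~4.5]{MW}}]\label{main-thm}
Every vexillary $z\in I_\infty$ satisfies
\[
\GO_z=\sum_{S\in\shiftable(z)}\beta^{|S|}\,\varpi_{z,S}\,\iG_{z_S}.
\]
\end{theorem}

\subsection{An operator formula}\label{op-sect}

We keep the notation above. The first step is to separate the motion of the left
endpoints from everything else.

\begin{proposition}\label{grass-prop}
Let $y=(1,b_1)\cdots(q,b_q)$ and $w=w_{k+1}\cdots w_q$, where
$w_i=s_{a_i-1}\cdots s_{i+1}s_i$. Then this word for $w$ is reduced, and
\[
\GO_z=\bd_w\Bigl(\prod_{i=1}^q(2+\beta x_i)\cdot\iG_y\Bigr).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{vex-lem} repeatedly. The process stays in one finite set $I_n$,
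so it ends at a dominant involution $\delta$, say after $N$ steps with indices
$i_1,\dots,i_N$. Put $u=s_{i_1}\cdots s_{i_N}$. Then $z=u\delta u^{-1}$ and
$\ell(z)=\ell(\delta)-2N$. Conjugation by a simple transposition changes length
by at most $2$, so $\ell(u)=N$. By \eqref{GO-rec} and Lemma~\ref{dom-lem},
\[
\GO_z=\bd_u(\Pi\cdot\iG_\delta)\qquad\text{where }
\Pi=\prod_{i=1}^q(2+\beta x_i).
\]

No step conjugates an involution by one of its own cycles, so each step sends
left endpoints to left endpoints. Hence $u([q])=\{a_1,\dots,a_q\}$. The shortest
permutation with this property is $w$, which sends $i\mapsto a_i$ for $i\in[q]$
and has length $\sum_i(a_i-i)$. The parabolic factorization
\cite[Prop.~2.4.4]{BB} of $u$ is therefore $u=wv$, where $v([q])=[q]$ and
$\ell(u)=\ell(w)+\ell(v)$.

Reduced words for $v$ do not contain $s_q$, so $\bd_v$ commutes with $\Pi$. This
gives $\GO_z=\bd_w(\Pi\cdot\bd_v\iG_\delta)$. Next, conjugating $\delta$ by the
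letters of any reduced word for $u$, from right to left, must lower the length
by $2$ at each of the $N$ steps. Lemma~\ref{iG-lem} then shows that
$\bd_v\iG_\delta=\iG_{v\delta v^{-1}}$. Finally $v\delta v^{-1}=w^{-1}zw=y$,
because $w$ fixes every integer greater than $a_q$.
\end{proof}

\begin{remark}
The involution $y$ need not be vexillary. For $z=(2,4)(3,6)$, it is
$(1,4)(2,6)=463152$, and the intermediate involution $(1,4)(3,6)=426153$
contains the $2143$ pattern $4265$. So one cannot obtain
Proposition~\ref{grass-prop} by applying \eqref{GO-rec} along the word for $w$.
The proof changes the reduced word only after $\GO_\delta$ has been replaced by
$\Pi\cdot\iG_\delta$, and Lemma~\ref{iG-lem} holds for all involutions.
\end{remark}

\begin{theorem}\label{op-thm}
Every vexillary $z\in I_\infty$ satisfies
\[
\GO_z=\prod_{i=1}^k(2+\beta x_i)\cdot
M_{a_{k+1}-1}M_{a_{k+2}-1}\cdots M_{a_q-1}\,\iG_{z_A}.
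\]
\end{theorem}

\begin{proof}
For $k<i\le q$, define
\[
C_i=\bd_{a_i-1}\cdots\bd_{i+1}M_i\qquad\text{and}\qquad
E_i=\bd_{a_i-2}\cdots\bd_i.
\]
As $2+\beta x_i$ commutes with $\bd_j$ for $j>i$, Proposition~\ref{grass-prop}
says that
\[
\GO_z=\prod_{i=1}^k(2+\beta x_i)\cdot C_{k+1}\cdots C_q\,\iG_y.
\]
The involution $y$ fixes $q+1,\dots,a_q$, so $\iG_y$ is symmetric in
$x_{q+1},\dots,x_{a_q}$ by Lemma~\ref{iG-lem} and \eqref{sym-eq}. Now use
Lemma~\ref{M-lem}(b) for $i=q,q-1,\dots,k+1$. If the input of $C_i$ is symmetric
in $x_{i+1},\dots,x_{a_i}$, then $C_i$ acts on it as $M_{a_i-1}E_i$. The output
is symmetric in $x_i,\dots,x_{a_i-1}$, and this is enough for the next step
because $a_{i-1}\le a_i-1$. Moreover $E_i$ commutes with $M_{a_j-1}$ for $j>i$,
as they involve disjoint variables. Hence
\[
C_{k+1}\cdots C_q\,\iG_y=M_{a_{k+1}-1}\cdots M_{a_q-1}\,E_{k+1}\cdots E_q\,\iG_y.
\]
By Lemma~\ref{iG-lem}, the operators $E_q,E_{q-1},\dots,E_{k+1}$ act in turn by
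moving the left endpoint $i$ across fixed points to position $a_i-1$. So
$E_{k+1}\cdots E_q\,\iG_y=\iG_{z_A}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main-thm}}\label{proof-sect}

It remains to multiply out the operators in Theorem~\ref{op-thm}. We do one
example first.

\begin{example}
Let $z=(2,4)(3,5)$, so that $\GO_z=M_1M_2\,\iG_{(1,4)(2,5)}$. By \eqref{M-eq}
and Lemma~\ref{iG-lem},
\[
M_2\,\iG_{(1,4)(2,5)}=(2+\beta x_3)\,\iG_{(1,4)(3,5)}
+\beta(1+\beta x_3)\,\iG_{(1,4)(2,5)}.
\]
The first involution on the right has a descent at $1$, so $M_1$ splits its term
in two. The second has an ascent at $1$, so $M_1$ multiplies its term by
$-\beta$. We get
\begin{align*}
\GO_z={}&(2+\beta x_2)(2+\beta x_3)\,\iG_{(2,4)(3,5)}
+\beta(1+\beta x_2)(2+\beta x_3)\,\iG_{(1,4)(3,5)}\\
&-\beta^2(1+\beta x_3)\,\iG_{(1,4)(2,5)}.
\end{align*}
These terms belong to the shiftable sets $\varnothing$, $\{2\}$ and $\{2,3\}$.
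\end{example}

For $k\le t\le q$, let $A_t=\{a_{k+1},\dots,a_t\}$. Let $\cS_t$ be the family of
sets $S\subseteq A\setminus A_t$ such that $S\cap\crb(e)=\varnothing$ for all
$e\in A\setminus(A_t\cup S)$. Then $\cS_q=\{\varnothing\}$ and
$\cS_k=\shiftable(z)$. The comparison of $z(a)$ with $z(c)$ in the next proof is
essentially \cite[Lem.~4.7]{MW}.

\begin{lemma}\label{step-lem}
Let $k<t\le q$ and $S\in\cS_t$. Put $a=a_t$ and $T=A_t\cup S$. Then
\[
M_{a-1}\,\iG_{z_T}=\begin{cases}
(2+\beta x_a)\,\iG_{z_{T\setminus\{a\}}}+\beta(1+\beta x_a)\,\iG_{z_T}
&\text{if }S\cap\crb(a)=\varnothing\\
-\beta\,\iG_{z_T}&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The set $T$ contains $a$ and all smaller elements of its segment, so
$\sigma_T(a-1)=a$ and $\sigma_{T\setminus\{a\}}=\sigma_Ts_{a-1}$. Hence
\[
z_T(a-1)=z(a)>a\qquad\text{and}\qquad
z_{T\setminus\{a\}}=s_{a-1}z_Ts_{a-1}.
\]
By \eqref{M-eq} and Lemma~\ref{iG-lem}, the first formula holds if
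$z(a)>z_T(a)$ and the second holds if $z(a)<z_T(a)$. So we must show that
$z(a)<z_T(a)$ exactly when $S$ meets $\crb(a)$.

If $S$ misses the segment of $a$, then $z_T(a)=a$ and both conditions fail.
Otherwise $z_T(a)=z(c)$, where $c$ is the least element of $S$ in this segment.
If $d\in S\cap\crb(a)$, then $a<c\le d$ and so $z(a)<z(d)\le z(c)$. Conversely,
suppose $z(a)<z(c)$, and take the largest $e$ with $a\le e<c$ and $z(e)<z(c)$.
Then $c\in\crb(e)$. If $e>a$ then $e\in A\setminus(A_t\cup S)$, contrary to
$S\in\cS_t$. So $c\in S\cap\crb(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We show by descending induction on $t$ that
\begin{equation}\label{ind-eq}
M_{a_{t+1}-1}\cdots M_{a_q-1}\,\iG_{z_A}
=\sum_{S\in\cS_t}\beta^{|S|}\prod_{i>t}\varpi^{(a_i)}_{z,S}\cdot
\iG_{z_{A_t\cup S}}.
\end{equation}
This is trivial for $t=q$. Assume it for some $t>k$, and apply $M_{a-1}$ with
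$a=a_t$. This operator commutes with the coefficients, which involve only
variables $x_e$ with $e>a$.

Crossing bounds of $e$ are larger than $e$, so adding $a$ to $S$ affects neither
the conditions nor the factors attached to $e>a$. Thus $\cS_{t-1}$ consists of
the sets $S\cup\{a\}$ for all $S\in\cS_t$, together with those $S\in\cS_t$ that
miss $\crb(a)$. Lemma~\ref{step-lem} produces exactly these terms, with the new
factors $\beta\varpi^{(a)}_{z,S\cup\{a\}}$ and $\varpi^{(a)}_{z,S}$
respectively. This proves \eqref{ind-eq} for $t-1$.

Now take $t=k$ and apply Theorem~\ref{op-thm}, noting that
$\varpi^{(i)}_{z,S}=2+\beta x_i$ for all $i\in[k]$.
\end{proof}

\subsection{Shift invariance}\label{shift-sect}

For $w\in S_\infty$, let $1\times w$ be the permutation that fixes $1$ and sends
$i+1\mapsto w(i)+1$. Let $\up$ be the $\ZZ[\beta]$-linear map with
$\up(\G_w)=\G_{1\times w}$. The product $w^{-1}\circ w$ fixes $1$ only if $w$
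does, so $w\mapsto1\times w$ is a bijection $\cB(y)\to\cB(1\times y)$. It
preserves length, and therefore
\begin{equation}\label{up-iG}
\up(\iG_y)=\iG_{1\times y}\qquad\text{for all }y\in I_\infty.
\end{equation}
The map $\up$ is not multiplicative, but it interacts well with the operators
$M_i$.

\begin{lemma}\label{up-lem}
For every $i\ge1$ we have $\up\circ M_i=M_{i+1}\circ\up$.
\end{lemma}

\begin{proof}
We first recall a standard formula; see \cite{Macdonald} for the case $\beta=0$.
For $w\in S_n$, let $w'\in S_{n+1}$ have one-line notation
$w(1)+1,\dots,w(n)+1,1$. Then $x_1\cdots x_n\G_w=\G_{w'}$, since this holds for
$w=n\cdots21$ and is preserved by $\bd_1,\dots,\bd_{n-1}$. By \eqref{G-rec}, it
follows that any polynomial $f$ satisfies
\[
\up(f)=\bd_1\cdots\bd_n(x_1\cdots x_nf)\qquad\text{for all large }n.
\]
For $n>i$, the operator $M_i$ commutes with $x_1\cdots x_n$ and with $\bd_j$ for
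$j>i+1$, while $M_{i+1}$ commutes with $\bd_j$ for $j<i$. So it is enough to
observe that
\[
\bd_i\bd_{i+1}M_i=\bd_{i+1}M_i\bd_{i+1}=M_{i+1}\bd_i\bd_{i+1}.
\]
The first equality is the braid relation, because $2+\beta x_i$ commutes with
$\bd_{i+1}$. The second is Lemma~\ref{M-lem}(a), because $s_{i+1}$ fixes the
image of $\bd_{i+1}$.
\end{proof}

The converse direction of the next theorem uses two more published facts. The
first is Monk's rule \cite{Manivel}: $x_a\fS_w$ is a signed sum of polynomials
$\fS_{wt}$, where each $t$ is a transposition that moves $a$. The second is that
each $y\in I_\infty$ has some $v\in\cB(y)$ with $\ell(v)=\linv(y)$ and
$v^{-1}(1)=y(1)$. Indeed, let $c_1<c_2<\cdots$ be the integers with
$c_i\le y(c_i)$. By \cite[\S6.1]{HMP}, one may take $v^{-1}$ to be the word
$y(c_1)\,c_1\,y(c_2)\,c_2\cdots$ with repeated letters removed.

\begin{theorem}[{Marberg--Wen \cite[Thm.~4.13]{MW}}]\label{shift-thm}
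For a vexillary $z\in I_\infty$, the identity $\up(\GO_z)=\GO_{1\times z}$ holds
exactly when $z(1)=1$.
\end{theorem}

\begin{proof}
Suppose $z(1)=1$, so that $k=0$. The left endpoints of $1\times z$ are the
numbers $a_i+1$, and moving each of them one step left gives $1\times z_A$. By
Theorem~\ref{op-thm}, Lemma~\ref{up-lem} and \eqref{up-iG},
\[
\up(\GO_z)=\up\bigl(M_{a_1-1}\cdots M_{a_q-1}\,\iG_{z_A}\bigr)
=M_{a_1}\cdots M_{a_q}\,\iG_{1\times z_A}=\GO_{1\times z}.
\]

Now suppose $z(1)\ne1$. Put $y=1\times z$ and let $B$ be its set of left
endpoints. Let $V$ be the image of $\up$, which is the span of the basis
elements $\G_w$ with $w(1)=1$. We show that $\GO_y\notin V$. Write $\iS_y$ for
the value of $\iG_y$ at $\beta=0$; it is the sum of the $\fS_w$ over the
shortest elements $w\in\cB(y)$. By Theorem~\ref{main-thm}, the quotient
$F=(\GO_y-2^q\iG_y)/\beta$ is a polynomial, and
\[
2^{1-q}F\big|_{\beta=0}=\sum_{a\in B}x_a\iS_y
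+\sum_{\{a\}\in\shiftable(y)}\iS_{y_{\{a\}}}.
\]
If $\GO_y\in V$ then $F\in V$ by \eqref{up-iG}, so the right side involves only
Schubert polynomials $\fS_v$ with $v(1)=1$.

Every $w\in\cB(y)$ fixes $1$. By Monk's rule, the first sum therefore involves
only $\fS_v$ with $v^{-1}(1)\in\{1\}\cup B$. The second sum is Schubert
positive. It includes the term for the shiftable set $\{2\}$, and
$y_{\{2\}}(1)=y(2)$. So it contains some $\fS_v$ with $v^{-1}(1)=y(2)$. As
$y(2)$ is a right endpoint of $y$, this term does not cancel and has $v(1)\ne1$.
Hence $\GO_y\notin V$.
\end{proof}

\end{document}
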